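\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dX}{\mathring{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Gro}{\mathcal{G}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Affine Grothendieck polynomials and translations]
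{Affine Grothendieck polynomials\\ and translations in the affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara and Shimozono proved that the class of each Schubert variety in
the equivariant K-group of an affine flag manifold is a Laurent polynomial
in line bundles, once the elements $1-\e^{n\delta}$ are inverted.
We give a short proof for all affine types. Each polynomial is obtained
from earlier ones by dividing by $1-t$, where $t$ is a single translation
in the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a flag manifold with Borel group $B$, weight lattice $P$ and
Weyl group $W$. The characters of $B$ and the line bundles on $X$ define
the equivariant Borel map
\[
\beta\colon \Z[P]\otimes_{\Z[P]^W}\Z[P]\to K_B(X).
\]
For a simply connected semisimple group this map is bijective
(see \cite{KK}), so the class $[\sO_{X_w}]$ of every Schubert variety has
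a polynomial representative.

For Kashiwara's flag manifold \cite{K} of an affine Lie algebra, whose
Schubert varieties have finite codimension, denominators are needed.
Let $\delta$ be the primitive positive imaginary root, and put
\[
q=\e^\delta,\qquad R=\Z\bigl[q^{\pm1},\,(1-q^n)^{-1}\ (n>0)\bigr].
\]
The aim of this paper is a short proof of the main theorem of Kashiwara
and Shimozono \cite{KS}.

\medskip\noindent
{\bf Theorem \ref{th:main}.} {\it After the extension of scalars from
$\Z[q^{\pm1}]$ to $R$, the image of $\beta$ contains $[\sO_{X_w}]$ for
every $w\in W$.}

\medskip
We also prove the sharper form given in \cite{KS}: the representative,
called the {\em affine Grothendieck polynomial}, is unique, and its weights
have level in $(-\kappa^*,0]$, where $\kappa^*$ is the dual Coxeter number.
The proof shows in addition that its part of level zero is $1$
(Proposition~\ref{prop:main}).

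As far as we know, the only earlier proof is that of \cite{KS}. It builds
the polynomials by induction on $w$. After a twist by a line bundle, the
induction step is a system of equations $(1-s_i)F=v_i$, which is solved by
the vanishing of a cohomology group $H^1(W,V)$. This takes three
ingredients \cite[\S\S5--7]{KS}: a description of the cocycles of a Coxeter
group by relations; a proof of the vanishing by elimination of weights,
which in level zero goes by cases through the classification of affine
Dynkin diagrams; and a verification of the cocycle relations by identities
among Demazure operators in rank two.

We keep the induction and the twist, and replace these three ingredients
by two observations. First, the system already has a solution $F$ among the
functions on $W$, given by restriction to the fixed points. So there are no
relations to describe or to verify, and we need only show that this $F$ is
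a polynomial. Second, this can be tested on one generic translation $t$.
On the nonconstant monomials of level zero that occur, $1-t$ acts by
scalars $1-q^n$, which explains the ring $R$. The monomials of nonzero level
are permuted freely by the translations. These facts give the following form
of the vanishing theorem of \cite{KS} in less than a page.

\medskip\noindent
{\bf Theorem \ref{th:van}.} {\it Let $V$ be the $R$-span of the exponentials
of a $W$-stable set of weights. If there are only two simple roots, assume
that these weights have level in $(-\kappa^*,\kappa^*)$. Then, in any
$W$-module containing $V$, an element which is $W$-invariant modulo $V$ is
the sum of an element of $V$ and a $W$-invariant element.}

\medskip
The description of K-classes as functions on $W$ is due to Kostant and Kumar
\cite{KK}; see also \cite{LSS}. The proof of Theorem~\ref{th:van} is an
elementary version of familiar devices in group cohomology: the triviality
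of the action of the center (Sah's lemma), the Koszul complex of a lattice,
and the inflation--restriction sequence (see \cite{Br}). The geometric input
is the action of the Demazure operators on Schubert classes. For this we
follow the argument of \cite[\S3]{KS}, which we include so that no result of
\cite{KS} is assumed. The denominators $1-q^n$ also appear in L\"owit's
description \cite{L} of the complexified equivariant K-theory of the affine
Grassmannian as the completion of a blowup algebra; we do not use that
description.

The paper is organized as follows. Sections \ref{sec:flag} and \ref{sec:dem}
contain the geometric preliminaries. In \S\,\ref{sec:aff} we state the
results precisely and embed the polynomials in the functions on $W$.
We prove Theorem~\ref{th:van} in \S\,\ref{sec:van} and deduce
Theorem~\ref{th:main} in \S\,\ref{sec:main}. In \S\,\ref{sec:ex} we carry
out the construction in an example.

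\section{Flag manifolds}\label{sec:flag}

Consider a symmetrizable Kac--Moody Lie algebra over $\C$ with linearly
independent simple roots $\al_i$, simple coroots $h_i$ and fundamental weights
$\La_i$ ($i\in I$). Let $P$ be an integral weight lattice containing the
$\al_i$ and the $\La_i$, and let $T$ be the torus with character lattice $P$.
We write $\Delta^\pm$ for the sets of positive and negative roots, $s_i$ for
the simple reflections, and $e$ for the identity of $W$.

Let $X=G/B_-$ be the flag manifold of \cite{K}, with base point $x_0$.
Put $\dX_w=Bwx_0$, and let $X_w$ be its reduced closure. We use the following
basic facts (see \cite[\S4]{K}, and \cite[\S6]{Ku} for the quotients in (c)).
\begin{enumerate}[{\rm(a)}]
\item We have $X=\bigsqcup_{w\in W}\dX_w$ and $X_w=\bigsqcup_{x\ge w}\dX_x$.
The open set $wBx_0$ is an affine space, of infinite dimension in general.
In it, $\dX_w$ is cut out by $\ell(w)$ coordinates, whose $T$-weights are the
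elements of $\Delta^+\cap w\Delta^-$.
\item For $i\in I$ there is a $B$-equivariant $\bbP^1$-bundle
$p_i\colon X\to G/P_i^-$. The fiber through $xx_0$ has the $T$-fixed points
$xx_0$ and $xs_ix_0$, with tangent weights $x\al_i$ and $-x\al_i$.
If $xs_i<x$, then $p_i^{-1}p_i(\dX_x)=\dX_x\sqcup\dX_{xs_i}$, and $p_i$ maps
$\dX_x$ isomorphically onto its image.
\item Let $\Omega\subset X$ be an open union of finitely many cells.
A sufficiently small normal pro-unipotent subgroup of finite codimension in
$B$ acts freely on $\Omega$ and on $p_i(\Omega)$, and the quotients are smooth
schemes of finite type.
\end{enumerate}
By (c), the arguments about $B$-equivariant coherent sheaves in this section
and the next take place on schemes of finite type.

By definition $K_B(X)=\varprojlim_\Omega K_B(\Omega)$, where $K_B(\Omega)$ is
the Grothendieck group of $B$-equivariant coherent sheaves on $\Omega$.
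It is a module over $K_B(\pt)=\Z[P]$. Derived restriction to $xx_0$ gives a
$\Z[P]$-linear map $i_x^*\colon K_B(X)\to\Z[P]$.

\begin{lemma}\label{lem:loc}
If $A\in K_B(X)$ and $i_x^*A=0$ for all $x\in W$, then $A=0$.
\end{lemma}

\begin{proof}
We show that $A|_\Omega=0$ by induction on the number of cells in $\Omega$.
Let $\dX_w$ be a cell which is closed in $\Omega$. The stabilizer of $wx_0$ is
an extension of $T$ by a pro-unipotent group, so $K_B(\dX_w)$ is generated over
$\Z[P]$ by the structure sheaf. The exact sequence
\[
K_B(\dX_w)\to K_B(\Omega)\to K_B(\Omega\setminus\dX_w)
\]
and the induction hypothesis give $A|_\Omega=a[\sO_{\dX_w}]$ with $a\in\Z[P]$.
By (a), $0=i_w^*A=a\prod_{\al\in\Delta^+\cap w\Delta^-}(1-\e^\al)$.
Hence $a=0$.
\end{proof}

For $\mu\in P$, let $\sO_X(\mu)$ be the line bundle associated with the
character $\e^\mu$ of $B_-$. Its fiber at $xx_0$ has weight $x\mu$. The Borel
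map is given by $\beta(\e^\la\otimes\e^\mu)=\e^\la[\sO_X(\mu)]$, so that
\begin{equation}\label{eq:borel}
i_x^*\beta(a\otimes b)=a\cdot x(b)\qquad(a,b\in\Z[P]).
\end{equation}

\section{Demazure operators}\label{sec:dem}

The following proposition and the method of its proof are due to Kashiwara
and Shimozono \cite[\S3]{KS}.

\begin{prop}\label{prop:normal}
For $w\in W$ and $i\in I$, the scheme $X_w$ is normal,
$p_{i*}\sO_{X_w}=\sO_{p_i(X_w)}$, and $R^1p_{i*}\sO_{X_w}=0$.
\end{prop}

\begin{proof}
The fibers of $p_i$ are curves, so $R^1p_{i*}\sO_{X_w}$ is a quotient of
$R^1p_{i*}\sO_X=0$. For the other assertions we use induction on $\ell(w)$.
Let $\widetilde\sO$ be the normalization of $\sO_{X_w}$, and let $Z$ be the
support of $\sN=\widetilde\sO/\sO_{X_w}$. It is closed and $B$-stable, and it
does not meet $\dX_w$.

If $ws_i>w$, then $X_w$ is a $\bbP^1$-bundle over $p_i(X_w)$. Hence
$p_{i*}\sO_{X_w}=\sO_{p_i(X_w)}$, and $Z$ is a union of fibers of $p_i$.

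If $ws_i<w$, then $p_i(X_w)$ is normal, because the $\bbP^1$-bundle $X_{ws_i}$
over it is normal by induction. The map $X_w\to p_i(X_w)$ is proper and
birational, so $p_{i*}\sO_{X_w}=p_{i*}\widetilde\sO=\sO_{p_i(X_w)}$.
Since $R^1p_{i*}\sO_{X_w}=0$, it follows that $p_{i*}\sN=0$.

Suppose that $Z\ne\emptyset$, and take a minimal $x$ with $\dX_x\subset Z$.
As $x>w$, there is an $i$ with $xs_i<x$. By (b), the fiber of $p_i$ through
$xx_0$ meets $Z$ in exactly one point. Thus $Z$ is not a union of fibers.
Moreover $Z$ is finite over a neighborhood of $p_i(xx_0)$, so
$p_{i*}\sN\ne0$. This contradicts both cases above. Hence $X_w$ is normal.
\end{proof}

We shall work with the ideal sheaf of $X_w$, that is, with the function
\[
\varphi_w\colon W\to\Z[P],\qquad \varphi_w(x)=1-i_x^*[\sO_{X_w}].
\]
We have $\varphi_e=0$. For $w\ne e$ we have $\varphi_w(e)=1$, because
$x_0\notin X_w$.

\begin{corollary}\label{cor:dem}
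For $w,x\in W$ and $i\in I$, we have
\begin{align*}
\varphi_w(x)-\varphi_w(xs_i)&=0&&\text{if $ws_i>w$,}\\
\varphi_w(x)-\e^{-x\al_i}\varphi_w(xs_i)
&=(1-\e^{-x\al_i})\,\varphi_{ws_i}(x)&&\text{if $ws_i<w$.}
\end{align*}
\end{corollary}

\begin{proof}
For $A\in K_B(X)$, base change and the fixed point formula on the fiber of
$p_i$ through $xx_0$ give
\[
i_x^*(p_i^*p_{i*}A)=\frac{i_x^*A-\e^{-x\al_i}\,i_{xs_i}^*A}{1-\e^{-x\al_i}}.
\]
Take $A=[\sO_X]-[\sO_{X_w}]$. By Proposition~\ref{prop:normal},
$p_i^*p_{i*}A=[\sO_X]-[\sO_{X_v}]$, where $v$ is the shorter of $w$ and $ws_i$.
\end{proof}

\section{Affine flag manifolds}\label{sec:aff}

From now on the Lie algebra is of affine type, twisted or untwisted.
As in \cite{KS}, we take $P=L\oplus Q$, where $L=\bigoplus_i\Z\La_i$ and
$Q=\bigoplus_i\Z\al_i$. Let $\pi\colon P\to Q$ be the projection along $L$.
It restricts to an isomorphism $P^W\to Q$, whose inverse is
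$\al\mapsto\al-\sum_i\lan h_i,\al\ran\La_i$.

Write $\delta=\sum_ia_i\al_i$, and let $c=\sum_ia_i^\vee h_i$ be the canonical
central element. The {\em level} of $\la\in P$ is $\lan c,\la\ran$, and
$\kappa^*=\sum_ia_i^\vee$. Put
\[
M=R\otimes_{\Z[q^{\pm1}]}\Z[P].
\]
The $\e^\la$, with $\la$ running over representatives of $P/\Z\delta$, form
an $R$-basis of this ring. Let $M_{(a,b)}$ be the $R$-span of the $\e^\la$ with
$a<\lan c,\la\ran<b$. We keep the names $\beta$ and $i_x^*$ after extending
scalars to $R$, and we also write $\pi$ for the $R$-algebra endomorphism
$\e^\la\mapsto\e^{\pi(\la)}$ of $M$.

\begin{theorem}\label{th:main}
For every $w\in W$, the class $[\sO_{X_w}]$ belongs to the image of
\[
\beta\colon R\otimes_{\Z[q^{\pm1}]}\Z[P]\otimes_{\Z[P]^W}\Z[P]
\to R\otimes_{\Z[q^{\pm1}]}K_B(X).
\]
\end{theorem}

Let $\xi$ be the $R$-linear map from $M$ to the source of $\beta$ defined by
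$\xi(\e^{\la+\al})=\e^{-\la}\otimes\e^{\la+\al}$ for $\la\in L$ and $\al\in Q$.
The theorem is contained in the next statement, which is proved in
\S\,\ref{sec:main}.

\begin{prop}\label{prop:main}
For every $w\in W$, exactly one element $\Gro_w\in M$ satisfies
$\beta\xi(\Gro_w)=[\sO_{X_w}]$. It belongs to $1+M_{(-\kappa^*,0)}$.
\end{prop}

We recall the structure of $W$ from \cite[\S6.5]{Kac}. Let $0\in I$ be the
distinguished vertex of that book, and put $E=\bigoplus_{i\ne0}\Q\al_i$.
Define a bilinear pairing between weights and $E$ by
$(\la,\al_i)=a_i^\vee a_i^{-1}\lan h_i,\la\ran$. Then
$W=W_0\ltimes\Gamma$, where $W_0$ is the finite group generated by the $s_i$
with $i\ne0$, and $\Gamma\simeq\Z^{|I|-1}$ is the group of translations
$t_\gamma$. Here $\gamma$ runs over a lattice of full rank in $E$, and
\begin{equation}\label{eq:trans}
t_\gamma\la=\la+k\gamma-\Bigl((\la,\gamma)+\frac k2(\gamma,\gamma)\Bigr)\delta,
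\qquad k=\lan c,\la\ran .
\end{equation}
The formula is valid for our lattice $P$ because, for $y\in W$, the element
$y\la-\la\in Q$ depends only on the numbers $\lan h_i,\la\ran$. Note that
\begin{equation}\label{eq:inv}
\text{if $\lan c,\la\ran=0$ and $(\la,E)=0$, then $\la\in P^W$.}
\end{equation}

Let $\Map(W,M)$ be the ring of all functions $W\to M$, on which $W$ acts by
$(yF)(x)=F(xy)$. Define a $W$-equivariant ring homomorphism
\[
j\colon M\to\Map(W,M),\qquad j(f)(x)=\pi(xf).
\]
By \eqref{eq:borel}, we have
\begin{equation}\label{eq:j}
j(f)(x)=i_x^*\beta\xi(f).
\end{equation}

\begin{lemma}\label{lem:inj}
The map $j$ is injective.
\end{lemma}

\begin{proof}
As in \cite[\S11]{KS}, we evaluate at translations. Let $0\ne\nu\in P$.
By \eqref{eq:trans}, $\pi(t_\gamma\nu)$ is a polynomial function of $\gamma$.
It is not identically zero: otherwise $\pi(\nu)=0$, $\lan c,\nu\ran=0$ and
$(\nu,E)=0$, so $\nu\in L\cap P^W=0$. Finitely many nonzero polynomials are
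simultaneously nonzero at some lattice point. Hence, given distinct weights
$\la_1,\dots,\la_m$, there is a $t\in\Gamma$ for which
$\pi(t\la_1),\dots,\pi(t\la_m)$ are distinct. Thus $j$ is injective on $\Z[P]$,
and, by clearing denominators, on $M$.
\end{proof}

\section{Translations and the Weyl group cohomology}\label{sec:van}

\begin{theorem}\label{th:van}
Let $\Pi\subset P$ be a $W$-stable set, and put
$V=\sum_{\la\in\Pi}R\e^\la\subset M$. If $|I|=2$, assume that
$|\lan c,\la\ran|<\kappa^*$ for all $\la\in\Pi$. Let $F$ be an element of a
$W$-module containing $V$, and suppose that $(1-s_i)F\in V$ for all $i\in I$.
Then $F-f$ is $W$-invariant for some $f\in V$.
\end{theorem}

\begin{proof}
Put $v_i=(1-s_i)F$. Since $s_iv_i=-v_i$, we see after clearing denominators
that $v_i$ is an $R$-linear combination of finitely many differences
$\e^\la-\e^{s_i\la}$, with $\e^\la\in V$ and $s_i\la\ne\la$. Replace $\Pi$ by
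the union of the orbits of these weights. We may thus assume that $\Pi$ is a
finite union of orbits, that $\Pi\cap P^W=\emptyset$, and that
$v_i\in(1-s_i)V$. The class of $F$ modulo $V$ is fixed by every $s_i$, so
\[
(1-y)F\in V\quad\text{for all $y\in W$.}
\]

\smallskip\noindent
{\em Step 1. Choice of a translation $t$.}
Write $V=V_0\oplus V_1$, where $V_0$ is spanned by the monomials of level zero
and $V_1$ by the others. By \eqref{eq:trans}, the weights of level zero in
$\Pi$ fall into finitely many classes modulo $\Z\delta$. By \eqref{eq:inv}, we
can therefore choose a primitive lattice vector $\gamma$ with
$(\la,\gamma)\ne0$ for all of them. Put $t=t_\gamma$. For these weights
$(\la,\gamma)$ is a nonzero integer and
\[
(1-t)\e^\la=(1-q^{-(\la,\gamma)})\e^\la .
\]
Hence $1-t$ is bijective on $V_0$.

Again by \eqref{eq:trans}, $\Gamma$ acts freely on the elements of $P/\Z\delta$
of nonzero level. So $V_1$ is a free module over the Laurent polynomial ring
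$R[\Gamma]$. In particular, $1-t$ is injective on $V$.

\smallskip\noindent
{\em Step 2. We have $(1-t)F\in(1-t)V$.}
Suppose that $|I|>2$. Extend $t$ to a basis $t,u,\dots$ of $\Gamma$. The module
$V/(1-t)V=V_1/(1-t)V_1$ is free over the Laurent polynomial ring
$R[\Gamma]/(1-t)$, so $1-u$ is injective on it. But $1-u$ kills the class of
$(1-t)F$, because
\[
(1-u)(1-t)F=(1-t)(1-u)F\in(1-t)V.
\]

Suppose that $|I|=2$. Then $\Gamma$ is generated by $t$ and has index $2$ in
$W$. Let $\la\in\Pi$ have nonzero level. One of $\pm\la$ has positive level and
is therefore conjugate to a dominant weight \cite[\S\S3.12, 5.8]{Kac}.
A dominant integral weight of level less than $\sum_ia_i^\vee$ vanishes on some
$h_i$. Hence $\la$ is fixed by a reflection, and $W\la=\Gamma\la$.
Together with $V_0=(1-t)V_0$, this gives $(1-y)V\subset(1-t)V$ for all
$y\in W$. Thus $(1-t)V$ is a $W$-submodule containing every $v_i$, and so $F$
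is $W$-invariant modulo $(1-t)V$.

\smallskip\noindent
{\em Step 3. Conclusion.}
Choose $f\in V$ with $(1-t)f=(1-t)F$, and put $C=F-f$. Then $tC=C$, and
$C-yC\in V$ for all $y\in W$. Since $V$ has no nonzero $t$-invariant element,
we have $yC=C$ whenever $yC$ is $t$-invariant. This applies first to
$y\in\Gamma$, because $\Gamma$ is commutative. It then applies to every
$y\in W$, because $tyC=y(y^{-1}ty)C$ and $y^{-1}ty\in\Gamma$.
\end{proof}

\begin{remark}
The theorem says that $H^1(W,V)=0$: given a cocycle $z$, apply it to the
module $V\oplus\Z F$ with $yF=F+z(y)$. In particular it contains both parts of
\cite[Theorem~5.2]{KS}.
\end{remark}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

We show by induction on $\ell(w)$ that
\begin{equation}\label{eq:claim}
\varphi_w=j(g_w)\quad\text{for some $g_w\in M_{(-\kappa^*,0)}$.}
\end{equation}
For $w=e$ take $g_e=0$. For $w\ne e$ put
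\[
J=\{i\in I\,;\,ws_i<w\},\qquad \rho_J=\sum_{i\in J}\La_i,\qquad
k=\lan c,\rho_J\ran .
\]
The set $J$ is nonempty, and $J\ne I$ because $W$ is infinite. Hence
$0<k<\kappa^*$. Put
\[
V=\e^{\rho_J}M_{(-\kappa^*,0)}=M_{(k-\kappa^*,\,k)},\qquad
F=j(\e^{\rho_J})\,\varphi_w\in\Map(W,M).
\]
The weight $s_i\rho_J$ equals $\rho_J-\al_i$ for $i\in J$, and $\rho_J$
otherwise. So Corollary~\ref{cor:dem} and the induction hypothesis give
\begin{equation}\label{eq:F}
(1-s_i)F=
\begin{cases}
j\bigl(\e^{\rho_J}(1-\e^{-\al_i})\,g_{ws_i}\bigr)&\text{if $i\in J$,}\\
0&\text{if $i\notin J$.}
\end{cases}
\end{equation}
These elements lie in $j(V)$, which is a copy of $V$ by Lemma~\ref{lem:inj}.
The levels occurring in $V$ lie in $(-\kappa^*,\kappa^*)$. By
Theorem~\ref{th:van}, there is an $f\in V$ such that the function $F-j(f)$ is
$W$-invariant, that is, constant.

Evaluating at $e$, we find that the constant is $1-\pi(f)$, which lies in
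$\sum_{\al\in Q}R\e^\al$. Since $\pi(P^W)=Q$, this constant function is
$j(f_0)$ for some $f_0\in\sum_{\la\in P^W}R\e^\la$. The element $f_0$ has level
zero, so it belongs to $V$. Thus $g_w=\e^{-\rho_J}(f+f_0)$ satisfies
\eqref{eq:claim}.

Put $\Gro_w=1-g_w$. By \eqref{eq:j} and \eqref{eq:claim}, the classes
$\beta\xi(\Gro_w)$ and $[\sO_{X_w}]$ have the same image under every $i_x^*$.
After clearing denominators, Lemma~\ref{lem:loc} shows that they are equal.
Uniqueness follows from \eqref{eq:j} and Lemma~\ref{lem:inj}. This proves
Proposition~\ref{prop:main}, and with it Theorem~\ref{th:main}.\qed

\section{An example}\label{sec:ex}

For $w=s_i$ the right-hand side of \eqref{eq:F} vanishes. Hence $F=1$ and
$\Gro_{s_i}=1-\e^{-\La_i}$.

Now take $w=s_1s_0$ in type $A_1^{(1)}$, so that $J=\{0\}$. Put
$\la=\La_0-\La_1$ and $t=s_0s_1$. By \eqref{eq:F},
\[
(1-t)F=(1-s_0)F=j(\e^\la-\e^{\la-\al_0}).
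\]
The translation $t$ multiplies $\e^\la$ by $q$ and $\e^{\la-\al_0}$ by
$q^{-1}$. Dividing by $1-t$ and then adjusting the constant, we get
\[
f=\frac{\e^\la+\e^{\la+\al_1}}{1-q},\qquad
f_0=-\frac{q+\e^{2\La_0-2\La_1+\al_1}}{1-q}.
\]
Therefore
\[
\Gro_{s_1s_0}=1-
\frac{\e^{-\La_1}+\e^{-\La_1+\al_1}-q\,\e^{-\La_0}-\e^{\La_0-2\La_1+\al_1}}{1-q},
\]
in agreement with \cite[\S10]{KS}.

\end{document}
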